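# Linear degradation is the threshold for boundedness in Keller–Segel systems with local sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=\Delta(\gamma(v)u)-uf(u)$, $\tau v_t=\Delta v-v+u$ in every dimension. We prove that $\liminf_{s\to\infty}f(s)>0$ makes all solutions global and bounded, so no superlinear degradation is needed. This holds for every positive motility $\gamma$ if $\tau=0$. If $\tau>0$, it holds for a class containing all bounded and all monotone motilities. For sources that allow growth, the condition is also necessary if every bounded motility is to admit a bound independent of the data. The main tool is a monotonicity formula for subsolutions of $u_t=\Delta(au)$ with a rough coefficient $a$. It also gives global smooth solutions of the triangular Shigesada–Kawasaki–Teramoto system without self-diffusion in every dimension.

## 1. Results

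Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a smooth bounded domain and let $\tau\ge0$. Consider

$$u_t=\Delta(\gamma(v)u)-uf(u),\qquad \tau v_t=\Delta v-v+u,\qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega. \tag{1.1}$$

Throughout, $0<\gamma\in C^3([0,\infty))$ and $f\in C^1([0,\infty))$. Initial data are nonnegative and lie in $W^{1,\infty}(\Omega)$; only $u_0$ is prescribed if $\tau=0$. The choice $f(u)=\mu(u-1)$ gives the stripe formation model of Fu et al. [6].

### Previous work

For $f\equiv0$ and $\gamma(v)=e^{-v}$, solutions can blow up in infinite time when $N\ge2$ [7, 8]. Lu and Jiang [18] asked for the critical growth of a degradation term that guarantees boundedness. To my knowledge, the best results for $N\ge3$ are the following; see also the account in [22].

- For $N\le3$, it suffices that $f(s)\to\infty$ and $f(s)=O(\log s)$. This is due to Lu and Jiang [18] for $\tau=0$ and any $\gamma$, and to Xiao and Jiang [26] for $\tau\ge0$ and $\gamma=e^{-v}$.
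- For general $N$, the known results need quadratic degradation with a large coefficient, or superquadratic degradation, together with conditions on $\gamma$ [19, 23].
- Sun and Jiang [22] treat all superlinear degradations in all dimensions, but for a different model with indirect signal production.

For $f\equiv0$ and $\tau=0$, global existence is proved in [11, 12]. For $f\equiv0$ and $\tau>0$, it is known if $\gamma$ is monotone, lies between two positive constants, or satisfies $\limsup_{s\to\infty}\gamma<1/\tau$ or $\liminf_{s\to\infty}\gamma>1/\tau$ [8, 13, 25].

### New results

Call $(\tau,\gamma)$ *admissible* if one of the following holds:

- **(a)** $\tau=0$.
- **(b)** $\tau>0$ and $\gamma$ is bounded.
- **(c)** $\tau>0$, and for every $n\ge1$ there are $q>p\ge n$ with $(q-p)\big(\tau\min_{[p,q]}\gamma-1\big)\ge n$.

This is a weak restriction. Suppose that $\gamma'\le C(1+\gamma)^\vartheta$ everywhere, or that $\gamma'\ge-C(1+\gamma)^\vartheta$ everywhere, with $0\le\vartheta<2$. If $\gamma$ is unbounded, take $s_j\to\infty$ with $\gamma(s_j)=2h_j\to\infty$. Then $\gamma\ge h_j$ on an interval of length $\min\{1,ch_j^{1-\vartheta}\}$ adjacent to $s_j$, so (c) holds for every $\tau>0$. Hence every monotone $\gamma$ is admissible for every $\tau$. So is every $\gamma$ for which $\gamma'$, $\gamma'/\gamma$ or $\gamma'^2/\gamma$ is bounded.

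**Theorem 1.** *Let $N\ge1$ and let $(\tau,\gamma)$ be admissible.*

1. *If $f$ is bounded below, then (1.1) has a unique global classical solution.*
2. *If $\liminf_{s\to\infty}f(s)>0$, then $\sup_{t\ge0}(\|u(t)\|_\infty+\|v(t)\|_\infty)<\infty$.*
3. *If $\liminf_{s\to\infty}f(s)>0$ and (a) or (b) holds, there is $C=C(\Omega,\tau,\gamma,f)$ such that every solution satisfies*
$$\limsup_{t\to\infty}\big(\|u(t)\|_\infty+\|v(t)\|_\infty\big)\le C. \tag{1.2}$$

In particular, the model of [6] has only bounded solutions, for every $\mu>0$ and in every dimension. Part 1 is new even for $f\equiv0$, since it removes the threshold $1/\tau$ for bounded motilities.

The examples in [7, 8] show that the inequality in part 2 must be strict. The next theorem shows that no sublinear degradation can replace it in part 3.

**Theorem 2.** *Let $\Omega$ be a ball in $\mathbb R^N$, $N\ge1$. Suppose that $f$ is negative somewhere and that $\liminf_{s\to\infty}f(s)\le0$. Then there is a positive nonincreasing $\gamma\in C^3([0,\infty))$ such that (1.2) fails for every $\tau\ge0$ and every $C$. If $f(s)>0$ for large $s$, then (1.1) has an unbounded family of positive classical steady states for this $\gamma$.*

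Thus, in a ball and for a source that allows growth, (1.2) holds for all bounded motilities **if and only if** $\liminf_{s\to\infty}f(s)>0$.

The method also applies to the triangular Shigesada–Kawasaki–Teramoto (SKT) system with Neumann conditions,

$$\begin{aligned}u_t&=\Delta[(d_1+a_{11}u+a_{12}v)u]+u(r_1-b_{11}u-b_{12}v),\\ v_t&=\Delta[(d_2+a_{22}v)v]+v(r_2-b_{21}u-b_{22}v).\end{aligned}\tag{1.3}$$

Here $d_i,b_{ii}>0$ and the other coefficients are nonnegative. For $a_{11}>0$, Hoang, Nguyen and Phan [10] proved global smoothness in all dimensions. For $a_{11}=0$, it was known for $N\le2$ [17] and for small cross-diffusion [4]. Recently Bouton, Desvillettes and Dietert [3] reached $N\le4$ when $a_{11}=a_{22}=0$.

We treat the more general Neumann problem

$$u_t=\Delta(\gamma(v)u)+uF(u,v),\qquad v_t=\nabla\cdot(d(v)\nabla v)+H(u,v). \tag{1.4}$$

**Theorem 3.** *Let $N\ge1$, and let $\gamma,d,F,H$ be smooth with $\gamma,d>0$. Suppose there are $V\ge\|v_0\|_\infty$ and $\beta\ge0$ such that, for $u\ge0$ and $0\le v\le V$,*
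$$H(u,0)\ge0\ge H(u,V),\qquad F(u,v)\le\beta,\qquad |H(u,v)|\le\beta(1+u).$$
*Then (1.4) has a unique global classical solution. It is bounded if $\|u(t)\|_1$ is bounded.*

*In particular, (1.3) with $a_{11}=0$ has global bounded classical solutions in every dimension, for all $a_{12},a_{22}\ge0$.*

Theorem 3 also gives global bounded classical solutions of the consumption model $u_t=\Delta(\gamma(v)u)$, $v_t=\Delta v-uv$. For $N\ge3$, weak solutions of this model were constructed in [15].

**What is not proved.** For $\tau>0$, Theorem 1 leaves out unbounded motilities that violate (c), that is, those whose large values occur only in narrow spikes. For these I bound only $(1-\Delta)^{-1}u$. Theorem 2 concerns the bound (1.2); it does not assert that a single trajectory is unbounded.

**Method.** The proof in [18] needs an estimate of $uf(u)$, which restricts both $N$ and $f$. Here the source enters only through a one-sided inequality. A monotonicity formula (Lemma 4) gives a Morrey estimate for subsolutions, and this makes $v$ Hölder continuous. The same formula bounds $v$ when $\gamma$ degenerates.

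Several ideas are borrowed. The potential $(1-\Delta)^{-1}u$ comes from the work of Fujie and Jiang [7]. Integrating the flux in time is classical in duality methods [21] and is used in [3]. Hölder estimates for such potentials appear in [3, 11]. Jiang and Laurençot [13] control $v$ by the $L^1$ norm of an auxiliary function.

## 2. Standard facts

Let $P_s$ be the Neumann heat semigroup, with kernel $G_s(x,y)$. Let $A=1-\Delta$ with Neumann conditions, so that $A^{-1}=\int_0^\infty e^{-s}P_s\,ds$. We write $\bar\phi$ for the mean of $\phi$ over $\Omega$ and $[\phi]_\theta$ for its Hölder seminorm.

For all $s>0$,

$$C^{-1}(s\wedge1)^{-N/2}e^{-C|x-y|^2/s}\le G_s(x,y)\le C(s\wedge1)^{-N/2}e^{-|x-y|^2/(Cs)}, \tag{2.1}$$

and $s|\partial_sG_s|$ obeys the same upper bound [9, Ch. 3], [20, Ch. 6]. By (2.1), there is $\ell\ge1$ such that

$$G_s\le C(s'/s)^{N/2}G_{s'}\qquad\text{whenever } s'\ge\ell s. \tag{2.2}$$

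The gradient estimate [24, Lemma 1.3] and interpolation give

$$[P_s\phi]_\theta\le Cs^{-\theta/2}\|\phi\|_\infty\qquad(0<s\le1,\ 0<\theta\le1). \tag{2.3}$$

By standard local theory [1, 2, 14, 18], (1.1) has a unique nonnegative classical solution on a maximal interval $[0,T)$. If $T<\infty$, then $\|u(t)\|_\infty$ is unbounded. System (1.4) also has a unique maximal classical solution. If its existence time is finite, then its $W^{1,p}$ norm is unbounded for $p>N$ [2].

After moving the time origin slightly forward, we may assume that $u,v\in C^{1,2}([0,T)\times\bar\Omega)$.

## 3. Two linear estimates

In this section $0<T\le\infty$, $\beta\ge0$, and $u,a\in C^{1,2}([0,T)\times\bar\Omega)$ satisfy

$$u\ge0,\qquad u_t\le\Delta(au)+\beta u,\qquad \partial_\nu(au)=0,\qquad 0\le\kappa\le a\le\Lambda-1. \tag{3.1}$$

Constants depend only on $\Omega,\beta,\kappa,\Lambda$ and on the parameters named in each statement. By the boundary condition, $P_\sigma\Delta(au)=\partial_\sigma P_\sigma(au)$.

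**Lemma 4.** *Let $0<t<T$ and $h=\min\{t,1\}$.*

*(i) For every $\lambda_0>0$, even when $\kappa=0$,*
$$\int_0^hP_{\lambda_0s}u(t-s)\,ds\le C\,A^{-1}u(t-h)\quad\text{in }\Omega.$$

*(ii) If $\kappa>0$, there is $\alpha=\alpha(\Omega,\kappa,\Lambda)\in(0,1)$ such that*
$$\|P_\varepsilon u(t)\|_\infty\le C\varepsilon^{\alpha-1}h^{-N/2}\|u(t-h)\|_1\qquad(0<\varepsilon\le1).$$

*Proof.* Let $k(\lambda)=\min\{1,e^{\Lambda-\lambda}\}$, so that $k(\kappa)=1$ and $-k'=k\mathbf 1_{(\Lambda,\infty)}$. Fix $\varepsilon\in[0,1]$. For $s>0$ with $\varepsilon\le s\le\varepsilon+h$, evaluate $u$ and $a$ at time $t+\varepsilon-s$ and define, pointwise in $\Omega$,

$$E(s)=\int_{\kappa s}^\infty k(\sigma/s)P_\sigma u\,d\sigma=s\int_\kappa^\infty k(\lambda)P_{\lambda s}u\,d\lambda,\qquad D(s)=\int_\Lambda^\infty k(\lambda)P_{\lambda s}u\,d\lambda .$$

Differentiating the first expression for $E$ gives

$$E'=-\kappa P_{\kappa s}u+\int_\Lambda^\infty\lambda k(\lambda)P_{\lambda s}u\,d\lambda-\int_{\kappa s}^\infty k(\sigma/s)P_\sigma u_t\,d\sigma .$$

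By (3.1), $P_\sigma u_t\le\partial_\sigma P_\sigma(au)+\beta P_\sigma u$. Integration by parts in $\sigma$ gives

$$-\int_{\kappa s}^\infty k(\sigma/s)\,\partial_\sigma P_\sigma(au)\,d\sigma=P_{\kappa s}(au)-\int_\Lambda^\infty k(\lambda)P_{\lambda s}(au)\,d\lambda .$$

Since $a\ge\kappa$, and $\lambda-a\ge1$ for $\lambda\ge\Lambda$, we obtain the monotonicity formula

$$E'+\beta E\ \ge\ P_{\kappa s}\big((a-\kappa)u\big)+\int_\Lambda^\infty k(\lambda)P_{\lambda s}\big((\lambda-a)u\big)\,d\lambda\ \ge\ D. \tag{3.2}$$

Given $\lambda_0>0$, put $\lambda_1=\max\{\Lambda,\ell\lambda_0\}$. Apply (2.2) to the times $\lambda_0s$ and $\lambda s$, and integrate over $\lambda\in[\lambda_1,\lambda_1+1]$. This gives

$$P_{\lambda_0s}u\le C(\lambda_0)D(s), \tag{3.3}$$

where $C(\lambda_0)$ is bounded on compact subsets of $(0,\infty)$.

(i) Take $\varepsilon=0$. By (3.2) and $E\ge0$, we have $\int_0^hD\,ds\le e^\beta E(h)$. Since $k(\sigma/h)\le e^{\Lambda-\sigma}$, we also have $E(h)\le e^\Lambda A^{-1}u(t-h)$. Now use (3.3).

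(ii) Since $\kappa>0$, (3.3) holds uniformly for $\lambda_0\in[\kappa,\Lambda]$. Hence, for some $\alpha\in(0,1)$,

$$\frac Es=\int_\kappa^\Lambda P_{\lambda s}u\,d\lambda+D\le\frac D\alpha .$$

By (3.2), $e^{\beta s}s^{-\alpha}E(s)$ is nondecreasing. Put $s_1=\varepsilon+h\le2$. By (2.1), $E(s_1)\le Cs_1h^{-N/2}\|u(t-h)\|_1$. Using (3.3) with $\lambda_0=1$, we conclude that

$$\varepsilon P_\varepsilon u(t)\le C\varepsilon D(\varepsilon)\le CE(\varepsilon)\le C(\varepsilon/s_1)^\alpha E(s_1)\le C\varepsilon^\alpha h^{-N/2}\|u(t-h)\|_1.\qquad\square$$

The next lemma freezes the coefficient in space only, so it needs no estimate on the time regularity of $a$.

**Lemma 5.** *Assume (3.1) with $\kappa>0$. Suppose that $\|u(t)\|_1$ is bounded and that $[a(t)]_\theta\le Q$ for $t\in[t_0,T)$, where $0<\theta\le1$ and $0\le t_0<T$. Then $u$ is bounded. If $T=\infty$, then*
$$\limsup_{t\to\infty}\|u(t)\|_\infty\le C(\theta,Q)\limsup_{t\to\infty}\|u(t)\|_1 .$$

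*Proof.* Let $0<h\le1$, $t\in[t_0+h,T)$ and $x\in\bar\Omega$. For $0\le s\le h$ set

$$\sigma(s)=\int_{t-s}^ta(r,x)\,dr\ge\kappa s,\qquad J(s)=e^{\beta s}\big(P_{\sigma(s)}u(t-s)\big)(x).$$

By (3.1), for $s>0$,

$$J'(s)\ge e^{\beta s}\int_\Omega(\partial_\sigma G_\sigma)(x,y)\big|_{\sigma=\sigma(s)}\big(a(t-s,x)-a(t-s,y)\big)u(t-s,y)\,dy .$$

The Gaussian bound gives $\int_\Omega|\partial_\sigma G_\sigma(x,y)|\,|x-y|^\theta dy\le C\sigma^{\theta/2-1}$. Therefore

$$J'(s)\ge-CQs^{\theta/2-1}\|u(t-s)\|_\infty .$$

Integrate over $(0,h)$, use $J(0)=u(t,x)$, and bound $J(h)$ by (2.1). For $h\le h_0(\theta,Q)$ this yields

$$\|u(t)\|_\infty\le Ch^{-N/2}\|u(t-h)\|_1+\tfrac12\max_{t-h\le r\le t}\|u(r)\|_\infty. \tag{3.4}$$

Fix such an $h$ with $t_0+h<T$. Taking maxima over compact time intervals in (3.4) gives

$$\sup_{[0,T)}\|u\|_\infty\le\max\Big\{\max_{[0,t_0+h]}\|u\|_\infty,\ 2Ch^{-N/2}\sup_{[0,T)}\|u\|_1\Big\}<\infty .$$

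If $T=\infty$, take $h=h_0$ and pass to the upper limit in (3.4). $\square$

## 4. A bounded signal gives a bounded density

Differentiating $e^{-s}P_sv(t-\tau s)$ in $s$ shows that solutions of (1.1) satisfy

$$v(t)=e^{-r}P_rv(t-\tau r)+\int_0^re^{-s}P_su(t-\tau s)\,ds\qquad(r>0,\ \tau r\le t). \tag{4.1}$$

This includes the case $\tau=0$.

**Proposition 6.** *Let $\tau\ge0$ and $\gamma>0$ be arbitrary, and let $f\ge-\beta$ with $\beta\ge0$. Suppose a maximal solution of (1.1) satisfies $\|v(t)\|_\infty+\|u(t)\|_1\le M$ on $[0,T)$. Then $T=\infty$, $u$ is bounded, and*
$$\limsup_{t\to\infty}\|u(t)\|_\infty\le C(\Omega,\tau,\gamma,\beta,M).$$

*Proof.* The coefficient $a=\gamma(v)$ satisfies (3.1) with $\kappa=\min_{[0,M]}\gamma>0$ and $\Lambda=1+\max_{[0,M]}\gamma$. Let $t_1=\min\{1,T/3\}$. By (2.3) and Lemma 4(ii), for $t'\in[t_1,T)$ and $0<s\le1$,

$$[P_su(t')]_\alpha\le Cs^{-\alpha/2}\|P_{s/2}u(t')\|_\infty\le Cs^{\alpha/2-1}.$$

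The right side is integrable at $s=0$. So (4.1) with $r=t_1/(1+\tau)$ bounds $[v(t)]_\alpha$, and hence $[a(t)]_\alpha$, on $[2t_1,T)$.

By Lemma 5, $u$ is bounded, so $T=\infty$. Then $t_1=1$, and all constants depend only on the listed quantities. Lemma 5 now gives the last assertion. $\square$

**Proof of Theorem 3.** By comparison, $u\ge0$ and $0\le v\le V$. If $T<\infty$, then $\|u(t)\|_1\le e^{\beta T}\|u(0)\|_1$. So for both assertions we may assume that $\|u(t)\|_1$ is bounded on $[0,T)$. Again $a=\gamma(v)$ satisfies (3.1) with $\kappa>0$.

Let $S(t,t')$ be the evolution operator of the linear Neumann problem $z_t=\nabla\cdot(d(v)\nabla z)$. Its kernel has a Gaussian upper bound [5], and its solutions satisfy the De Giorgi–Nash estimate up to the boundary [16, Ch. VI]. The constants depend only on $\Omega$ and on the bounds for $d$ on $[0,V]$. Together with the lower bound in (2.1), this gives $\ell'\ge1$ such that

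$$|S(t'+s,t')\phi|\le CP_{\ell's}|\phi|,\qquad [S(t'+s,t')\phi]_\theta\le Cs^{-\theta/2}\|\phi\|_\infty$$

for $0<s\le1$ and all small $\theta>0$. Fix such a $\theta\le\alpha$.

Let $r=\min\{1/\ell',T/3\}$ and $t\in[2r,T)$. Writing $H(t')$ for $H(u(t'),v(t'))$, we have

$$v(t)=S(t,t-r)v(t-r)+\int_0^rS(t,t-s)H(t-s)\,ds .$$

Split $S(t,t-s)$ at time $t-s/2$ and apply Lemma 4(ii):

$$[S(t,t-s)H(t-s)]_\theta\le Cs^{-\theta/2}\big\|P_{\ell's/2}(1+u(t-s))\big\|_\infty\le Cs^{\alpha-1-\theta/2}.$$

This is integrable, so $[v(t)]_\theta$ is bounded on $[2r,T)$. By Lemma 5, $u$ is bounded.

Both reaction terms are now bounded, and the remaining steps are standard. By the De Giorgi–Nash estimate, $v$ is uniformly Hölder continuous in $(t,x)$ for $t\ge r$. The Hölder gradient estimate for conormal problems [16] then bounds $\nabla v$ in a Hölder norm. The same two estimates, applied to

$$u_t=\nabla\cdot\big(\gamma(v)\nabla u+u\gamma'(v)\nabla v\big)+uF,$$

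bound $\nabla u$. Hence $T=\infty$.

For (1.3) with $a_{11}=0$, take $\gamma=d_1+a_{12}v$, $d=d_2+2a_{22}v$ and $V=\max\{\|v_0\|_\infty,r_2/b_{22}\}$. The mass is bounded because $\bar u'\le r_1\bar u-b_{11}\bar u^2$. $\square$

## 5. Bounding the signal: proof of Theorem 1

Choose $b\ge0$ and $\delta\in\mathbb R$ such that

$$-sf(s)\le b-\delta s\quad(s\ge0),\qquad\tau\delta\le1 .$$

This is possible whenever $f$ is bounded below. In parts 2 and 3 we take $\delta>0$. In part 1 we suppose, for a contradiction, that $T<\infty$.

In either situation, a function $\xi(t)$ satisfying $\xi'+\delta\xi\le C$ is bounded above on $[0,T)$. Below, "bounded" means bounded on $[0,T)$. By Proposition 6, it suffices to bound $\|u\|_1$ and $\|v\|_\infty$.

### 5.1. The basic inequality

Put

$$\rho=\gamma(v)u,\qquad w=A^{-1}u,\qquad U(t)=\int_0^te^{-\delta(t-s)}\rho(s)\,ds\ge0,\qquad \gamma^\sharp(K)=\max_{[0,K]}\gamma .$$

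Let $m(t)\ge0$ solve $m'+\delta m=b$ with $m(0)=\|u(0)\|_\infty$. Then $m$ is bounded, and $m\to b/\delta$ if $\delta>0$.

We have $U_t+\delta U=\rho$ and $\partial_\nu U=0$. Thus $(\partial_t+\delta)(u-\Delta U-m)\le0$, which gives

$$0\le u\le m+\Delta U. \tag{5.1}$$

Taking means in (5.1), and applying $A^{-1}$ to (5.1), we get

$$\bar u\le m,\qquad 0\le w\le m+A^{-1}U-U\le m+\|U\|_\infty. \tag{5.2}$$

In particular, $\|u\|_1$ is bounded. Moreover, $-\Delta U\le m$ and (2.1) give

$$U=P_1U-\int_0^1P_s\Delta U\,ds\le C_\Omega\bar U+m. \tag{5.3}$$

### 5.2. Case (a)

Here $v=w$. Let $M(t)=\max_{\bar\Omega}U(t)$, attained at $x$. Then $\Delta U(t,x)\le0$. This also holds if $x\in\partial\Omega$, because the Neumann condition forces $\nabla U(t,x)=0$.

By (5.1), $u(t,x)\le m$. Since $A^{-1}U\le M=U(t,x)$, (5.2) gives $v(t,x)\le m$.

The function $M$ is locally Lipschitz, and $M'(t)=U_t(t,x)$ wherever it is differentiable. Hence

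$$M'+\delta M\le m\,\gamma^\sharp(m)\quad\text{a.e.} \tag{5.4}$$

So $M$ is bounded, and so is $v\le m+M$.

### 5.3. Case (b)

Here

$$\bar U'+\delta\bar U\le m\sup\gamma. \tag{5.5}$$

By (5.3) and (5.2), $U$ and $w$ are bounded.

Apply Lemma 4(i) with $a=\gamma(v)$, $\kappa=0$, $\Lambda=1+\sup\gamma$ and $\lambda_0=1/\tau$. Insert the result in (4.1) with $r=h/\tau$, where $h=\min\{t,1\}$. This gives

$$\|v(t)\|_\infty\le e^{-h/\tau}\|v(t-h)\|_\infty+C\|w(t-h)\|_\infty, \tag{5.6}$$

with $C$ independent of the data. This bounds $v$ for $t\le1$, and then for all $t$ by iteration.

### 5.4. Case (c)

We use the maximum principle in the following form. Suppose that $\partial_\nu\Phi=0$, $\Phi(0)\le0$, and $\tau\Phi_t-\Delta\Phi+\lambda\Phi\le0$ on $\{\Phi>0\}$ for some $\lambda\in\mathbb R$. Then $\Phi\le0$, as one sees by testing with $\Phi_+$.

*Step 1: $U$ and $w$ are bounded.* This step holds for every $\gamma>0$.

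Let $\mathcal L=\tau\partial_t-\Delta+\tau\delta$, and let $z$ solve

$$\mathcal Lz=u+m,\qquad\partial_\nu z=0,\qquad z(0)=v(0).$$

Since $\mathcal Lv=u-(1-\tau\delta)v\le u$, we have $z\ge v\ge0$. Since $\tau(\bar z'+\delta\bar z)\le2m$, there is $Z>0$ with $\bar z\le Z$ on $[0,T)$.

Fix $T'<T$ and set

$$K=2C_\Omega Z,\qquad U^*=\max_{[0,T']\times\bar\Omega}U,\qquad B=\frac{U^*}K+\tau\gamma^\sharp(K)+1 .$$

Consider a point with $t\le T'$ at which $U>Bz$. There $U^*>U^*z/K$, so $v\le z<K$. By (5.1), at this point

$$\mathcal LU=\tau\gamma(v)u-\Delta U\le\tau\gamma^\sharp(K)u+m\le B\,\mathcal Lz .$$

The maximum principle gives $U\le Bz$ on $[0,T']$. By (5.3),

$$U^*\le C_\Omega BZ+\sup m=\tfrac12U^*+C_\Omega Z\big(\tau\gamma^\sharp(K)+1\big)+\sup m .$$

This bounds $U^*$ independently of $T'$. By (5.2), $w$ is bounded too.

*Step 2: $v$ is bounded.* The function $y=A^{-1}(u-U)$ is bounded by Step 1. It satisfies $Ay\le u$ and

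$$y_t\le A^{-1}\big(\Delta\rho+b-\delta u-\rho+\delta U\big)=-\rho+b-\delta y .$$

Hence there is a constant $Y$ such that

$$|y|\le Y,\qquad \tau y_t+Ay\le(1-\tau\gamma(v))u+Y .$$

By (c), we can choose $q>p\ge\|v(0)\|_\infty$ such that $\eta:=\tau\min_{[p,q]}\gamma-1$ satisfies $\eta(q-p)>2Y$. In particular, $\eta>0$.

Suppose that $\max v$ reaches $q$ for the first time at $t^*<T$. On $[0,t^*]$ consider

$$\Phi=\eta(v-p)+y-Y .$$

Then $\Phi(0)\le0$. Where $\Phi>0$ we have $p<v\le q$, and therefore

$$\tau\Phi_t+A\Phi\le\big(\eta+1-\tau\gamma(v)\big)u-\eta p\le0 .$$

So $\Phi\le0$ on $[0,t^*]$. At time $t^*$ this gives $\eta(q-p)\le2Y$, a contradiction. Thus $v<q$ on $[0,T)$.

### 5.5. Conclusion

In all three cases, Proposition 6 shows that $T=\infty$ and that $u$ is bounded. This proves parts 1 and 2.

For part 3, recall that $m\to b/\delta$, and that $b,\delta$ depend only on $f$ and $\tau$. Pass to upper limits in (5.2)–(5.6). In cases (a) and (b) this gives

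$$\limsup_{t\to\infty}\big(\|v(t)\|_\infty+\|u(t)\|_1\big)\le M_0(\Omega,\tau,\gamma,f).$$

Restart the solution at a late time and apply Proposition 6 with $M=M_0+1$. $\square$

## 6. Sharpness: proof of Theorem 2

Let $\Omega=B_R$ and $g(s)=-sf(s)$.

Suppose first that $f(s_j)\le0$ along a sequence $s_j\to\infty$. The spatially constant solution with data $s_j$ satisfies $u\ge s_j$ as long as it exists. So (1.2) fails for every $\gamma$.

We may therefore assume that $f(s)>0$ for large $s$ and that $\liminf_{s\to\infty}f(s)=0$.

**Claim.** *For all $\varepsilon,M>0$ there are a compact interval $I\subset[M,\infty)$, a nonincreasing $C^3$ function $\gamma:I\to(0,\varepsilon)$, and a positive classical steady state $(u,v)$ of (1.1) with $v(\bar\Omega)=I$. Moreover, $\gamma'<0$ at the left end of $I$, and $\gamma$ is constant near the right end.*

The theorem follows from the claim. Choose disjoint intervals $I_1<I_2<\cdots$ tending to infinity, with $\max_{I_{j+1}}\gamma<\min_{I_j}\gamma$. The behaviour at the endpoints lets us join the pieces into a positive nonincreasing $C^3$ function on $[0,\infty)$. The $j$-th steady state has $\max u\ge\max v\ge\min I_j\to\infty$, and it solves (1.1) for every $\tau$.

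*Proof of the claim.* We choose $u$ first and then read off $\gamma$.

*Step 1: a step function.* Since $f$ changes sign, there is $s_->0$ with $0<-f(s_-)<\varepsilon/R^2$. Put $\rho_R=\varepsilon s_-/4$. For a bounded radial $u>0$ with $\int_\Omega g(u)=0$, define

$$v=A^{-1}u,\qquad \rho(r)=\rho_R+\int_r^R\sigma^{1-N}\int_0^\sigma g(u(\xi))\,\xi^{N-1}d\xi\,d\sigma. \tag{6.1}$$

Then $\Delta\rho+g(u)=0$, $\rho(R)=\rho_R$ and $\rho'(R)=0$.

Take $s_+>s_-$ with $f(s_+)>0$. Let $u^0=s_-$ for $r<r_0$ and $u^0=s_+$ for $r>r_0$, where $r_0\in(0,R)$ is fixed by $\int_\Omega g(u^0)=0$. Let $v^0,\rho^0$ be given by (6.1).

The outer shell has volume fraction $g(s_-)/(g(s_-)+s_+f(s_+))$. Hence

$$\overline{u^0}\ge\frac{g(s_-)}{g(s_-)/s_++f(s_+)} .$$

Because $\liminf f=0$, the right side can be made arbitrarily large. By (2.1), $v^0\ge c_\Omega\overline{u^0}$ with $c_\Omega>0$. Fix $s_+$ so that $\min v^0>M$.

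By (6.1), $(\rho^0)'<0$ on $(0,R)$, and

$$\frac{\rho^0(0)}{s_-}\le\frac\varepsilon4+\frac{|f(s_-)|R^2}{2N}<\varepsilon .$$

The kernel of $A^{-1}$ is strictly positive, so $s_-<v^0<s_+$ on $\bar\Omega$. The function $r^{N-1}(v^0)'$ vanishes at $0$ and at $R$. Its derivative $r^{N-1}(v^0-u^0)$ is first positive and then negative. Thus $(v^0)'>0$ on $(0,R)$.

*Step 2: smoothing.* For small $\eta>0$, let $\Theta$ be the mollification of $\xi\mapsto\min\{\xi,s_+\}$ by a nonnegative even kernel supported in $[-\eta,\eta]$. It is concave, it equals $\xi$ for $\xi\le s_+-\eta$, and it equals $s_+$ for $\xi\ge s_++\eta$. In particular, $\xi/\Theta(\xi)$ is nondecreasing for $\xi>0$.

Put $a_\eta=\rho_R/(s_+-2\eta)$ and solve, for $0<r\le R$,

$$a_\eta\Big(\psi''+\frac{N-1}r\psi'\Big)=-g(\Theta(\psi)),\qquad\psi(R)=s_+-2\eta,\qquad\psi'(R)=0 .$$

Near $s_+$, the function $-g$ is bounded below by a positive constant. Hence $\psi'<0$ for $r<R$, and $\psi(r)\ge s_+-2\eta+c(R-r)^2$ with $c>0$ independent of $\eta$. So $\Theta(\psi)\in[s_+-2\eta,s_+]$, and $\Theta(\psi)=s_+$ for $r\le R-C\sqrt\eta$.

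For $r_*$ near $r_0$, define a radial $C^3$ function $u$ as follows:

- $u=s_-$ on $[0,r_*-\eta]$;
- on $[r_*-\eta,r_*+\eta]$, $u$ rises from $s_-$ to $s_+$ along a rescaled copy of a fixed smooth nondecreasing step;
- $u=\Theta(\psi)$ on $[r_*+\eta,R]$.

The integral $\int_\Omega g(u)$ is continuous in $r_*$. As $\eta\to0$, it converges to a strictly increasing function of $r_*$ that vanishes at $r_0$. So we can choose $r_*=r_*(\eta)\to r_0$ with $\int_\Omega g(u)=0$. Define $v$ and $\rho$ by (6.1).

As $\eta\to0$, $u\to u^0$ in every $L^p$ with $p<\infty$, and uniformly near $r=0$ and $r=R$. Hence $v\to v^0$ and $\rho\to\rho^0$ in $C^1$. For small $\eta$ we therefore have the following properties.

- We have $\min v>M$ and $\rho(0)/s_-<\varepsilon$.
- We have $v'>0$ on $(0,R)$. On fixed neighbourhoods of the endpoints this follows from the strict sign of $v-u$. Elsewhere it follows from the $C^1$ convergence.
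- On $[r_*+\eta,R]$ we have $\rho=a_\eta\psi$, because both sides have Laplacian $-g(u)$ and the same Cauchy data at $R$. So $\rho/u=a_\eta\psi/\Theta(\psi)$ is positive and nonincreasing there, and it is constant near $R$.
- On $(0,r_*+\eta]$ we have $\rho'<0$. This follows from (6.1) up to $r_*-\eta$, and from $(\rho^0)'(r_0)<0$ on the rest. Since $u$ is nondecreasing there, $\rho/u$ is again positive and nonincreasing.

*Step 3: the motility.* On $I=[v(0),v(R)]$ define $\gamma(v(r))=\rho(r)/u(r)$. Then $\gamma$ is nonincreasing, takes values in $(0,\varepsilon)$, is $C^3$ in the interior of $I$, and is constant near $v(R)$.

Near $r=0$ we have $u=s_-$, and hence

$$\rho=\rho(0)-\frac{g(s_-)}{2N}r^2,\qquad v-s_-=(v(0)-s_-)\Big(1+\frac{r^2}{2N}+\cdots\Big),$$

where the last factor is a convergent power series in $r^2$. Since $v(0)>s_-$, $r^2$ is an analytic function of $v$ near $v(0)$. So $\gamma$ is smooth up to $v(0)$, and $\gamma'(v(0))<0$.

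Finally, $\Delta(\gamma(v)u)+g(u)=\Delta\rho+g(u)=0$, $Av=u$, and $u'(R)=v'(R)=0$. Thus $(u,v)$ is a steady state. $\square$

## References

1. J. Ahn, C. Yoon, Nonlinearity 32 (2019), 1327–1351.
2. H. Amann, *Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems*, Teubner-Texte Math. 133 (1993), 9–126.
3. H. Bouton, L. Desvillettes, H. Dietert, *Global strong solutions for the triangular Shigesada–Kawasaki–Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions*, arXiv:2503.08186.
4. Y. S. Choi, R. Lui, Y. Yamada, Discrete Contin. Dyn. Syst. 9 (2003), 1193–1200.
5. D. Daners, *Heat kernel estimates for operators with boundary conditions*, Math. Nachr. 217 (2000), 13–41.
6. X. Fu et al., *Stripe formation in bacterial systems with density-suppressed motility*, Phys. Rev. Lett. 108 (2012), 198102.
7. K. Fujie, J. Jiang, J. Differential Equations 269 (2020), 5338–5378; and arXiv:2001.01288.
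8. K. Fujie, T. Senba, Nonlinear Anal. 222 (2022), 112987.
9. P. Gyrya, L. Saloff-Coste, *Neumann and Dirichlet heat kernels in inner uniform domains*, Astérisque 336 (2011).
10. L. T. Hoang, T. V. Nguyen, T. V. Phan, SIAM J. Math. Anal. 47 (2015), 2122–2177.
11. J. Jiang, Ph. Laurençot, J. Differential Equations 299 (2021), 513–541.
12. J. Jiang, Ph. Laurençot, arXiv:2303.05087.
13. J. Jiang, Ph. Laurençot, arXiv:2411.11430.
14. H.-Y. Jin, Y.-J. Kim, Z.-A. Wang, SIAM J. Appl. Math. 78 (2018), 1632–1657.
15. G. Li, M. Winkler, arXiv:2206.13327.
16. G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996; and Ann. Mat. Pura Appl. 148 (1987), 77–99.
17. Y. Lou, W.-M. Ni, Y. Wu, Discrete Contin. Dyn. Syst. 4 (1998), 193–203.
18. A. Lu, J. Jiang, *Suppression of blowup by slightly superlinear degradation in a parabolic-elliptic Keller–Segel system with signal-dependent motility*, arXiv:2401.17697.
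19. W. Lyu, Z.-A. Wang, arXiv:2111.11669.
20. E. M. Ouhabaz, *Analysis of Heat Equations on Domains*, Princeton University Press, 2005.
21. M. Pierre, Milan J. Math. 78 (2010), 417–455.
22. Y. Sun, J. Jiang, arXiv:2604.00378.
23. J. Wang, M. Wang, J. Math. Phys. 60 (2019), 011507.
24. M. Winkler, J. Differential Equations 248 (2010), 2889–2905.
25. Y. Xiao, J. Jiang, J. Differential Equations 354 (2023); arXiv:2206.12196.
26. Y. Xiao, J. Jiang, Nonlinearity 37 (2024); arXiv:2401.04424.
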